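# Uniqueness of large mild solutions to the Navier–Stokes equations in the full weak $L^3$ space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study mild solutions of the forced or unforced Navier–Stokes equations that are bounded by an arbitrary constant $M$ in $L^{3,\infty}(\mathbb R^3)$. No strong continuity in time, finite dissipation or energy inequality is assumed. We prove that such a solution $u$ equals any solution in $C([0,T];\widetilde L^{3,\infty})$ with the same data and force, provided the times at which $u(t)\notin\widetilde L^{3,\infty}$ have Hausdorff dimension less than $\frac12+\frac{c}{1+M}$. Here $\widetilde L^{3,\infty}$ is the closure of $L^\infty\cap L^{3,\infty}$. For zero force and arbitrary data we prove a converse of the Leray–Scheffer theorem with a gap. Either these times are $\mathcal H^{1/2}$-null and the local energy equality holds, or their dimension is at least $\frac12+\frac c{1+M}$. We also show that a failure of uniqueness in $C([0,T];L^{3,\infty})$ without force would disprove Šverák's conjecture on Landau solutions.

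## 1. Introduction

We consider the system
$$
\partial_tu-\Delta u+\nabla\cdot(u\otimes u)+\nabla p=f,\qquad \nabla\cdot u=0,\qquad u(0)=u_0 \tag{1}
$$
in $(0,T)\times\mathbb R^3$, with $T<\infty$. Our convention is $(\nabla\cdot(g\otimes h))_i=\sum_j\partial_j(g_jh_i)$. The Leray projection is denoted by $\mathbb P$, and the subscript $\sigma$ on a space indicates divergence-free fields.

For $f=0$, uniqueness in $C([0,T];L^3)$ is due to Furioli, Lemarié-Rieusset and Terraneo [8]; see also Lions and Masmoudi [15]. Meyer's estimate [16] gives uniqueness of small solutions in $L^\infty(0,T;L^{3,\infty})$. Forced solutions that are continuous in weak $L^3$ were treated in [7, 19]. Zhan [23] removed the continuity at $t=0$. He proved that a solution in $C((0,T];\widetilde L^{d,\infty})\cap L^\beta(0,T;\widetilde L^{d,\infty})$, $\beta>2d/(d-2)$, equals any solution in $C([0,T];\widetilde L^{d,\infty})$ with the same data. He listed uniqueness in $L^\infty(0,T;L^3(\mathbb R^3))$ as open. The regularity theorem of [5] does not answer this question, since it concerns solutions in the energy class.

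Several counterexamples limit what can be expected. Albritton, Brué and Colombo [1] obtained non-uniqueness with a force. Hou, Qin, Song and Zhang [11] constructed distinct unforced Leray–Hopf solutions in $L^\infty(0,T;L^{3,\infty})$, smooth for $t>0$, from a singular datum. Cheskidov, Dai and Palasek [4] showed that energy can arrive from infinite frequency at a single instant, even for smooth data and with the bound $|u|\le Ct^{-1/2}$. In two dimensions, non-uniqueness in $C([0,T];L^2)$ is announced in [24].

The aim of this paper is to measure how often a large solution in weak $L^3$ must be singular in order to receive energy from infinite frequency. There are three difficulties.

(i) The solution is not small and is not assumed strongly continuous at any time.

(ii) Its dissipation may be infinite.

(iii) The set of bad times is not closed and may be dense, so the solution is not known to be regular on any interval.

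**Definition 1.** We use the norm $\|g\|_{3,\infty}=\sup_D|D|^{-2/3}\int_D|g|$, where $0<|D|<\infty$. For $\rho>0$ put
$$\|g\|_{[\rho]}=\inf\{\|g_1\|_{3,\infty}+\rho\|g_2\|_\infty:\ g=g_1+g_2\}.$$
This norm is nondecreasing in $\rho$ and weak-$*$ lower semicontinuous on $L^{3,\infty}$. Its limit as $\rho\to0$ is $\operatorname{dist}(g,\widetilde L^{3,\infty})$.

**Definition 2** (mild solution)**.** Let $u_0\in L^{3,\infty}_\sigma$, and let $f\in L^1(0,T;L^1)$ or $f\in L^1(0,T;L^{r,\infty})$ with $1<r<\infty$. A mild solution is a bounded, weak-$*$ continuous map $u:[0,T]\to L^{3,\infty}_\sigma$ such that
$$
u(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}\mathbb P\big(f-\nabla\cdot(u\otimes u)\big)\,ds,\qquad 0\le t\le T. \tag{2}
$$
The right-hand side of (2) is continuous in the sense of distributions. Hence every solution in $L^\infty(0,T;L^{3,\infty})$ has such a representative.

**Definition 3** (rough times)**.** Let $\varepsilon_0$ and $c_0$ be the small absolute constants fixed in Section 3. We set
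$$E(u)=\{t\in[0,T]:\operatorname{dist}(u(t),\widetilde L^{3,\infty})\ge\varepsilon_0\},\qquad \gamma(M)=\frac{c_0}{1+M}.$$
In particular, $t\notin E(u)$ whenever $u(t)\in L^3$.

Our main result is the following.

**Theorem 1.** *Let $u,v$ be mild solutions with the same $u_0$ and $f$, both bounded by $M$ in $L^{3,\infty}$. Assume that $v\in C([0,T];\widetilde L^{3,\infty})$, or more generally that $\sup_t\|v(t)\|_{[\rho]}\le\varepsilon_0$ for some $\rho>0$. If*
$$\mathcal H^{\frac12+\gamma(M)}(E(u))=0, \tag{3}$$
*then $u=v$. In particular, $u=v$ whenever $\dim_HE(u)\le\frac12$, whatever the size of $u$.*

The first assumption on $v$ implies the second by Dini's theorem.

**Corollary 1.** *Let $f=0$, and let $u_1,u_2$ be mild solutions with the same datum. If $u_1(t)\in\widetilde L^{3,\infty}$ for every $t$ and $\dim_HE(u_2)\le\frac12$, then $u_1=u_2$.*

**Remark 1.** For $d=3$ and $\beta=\infty$, Zhan's theorem is contained in the case $E(u)=\emptyset$. So is uniqueness in $L^\infty(0,T;L^{3,q})$ for $f=0$ and $q<\infty$, because such a bound passes to every time by weak continuity. The point of Theorem 1 is that $E(u)$ may be dense and may have dimension greater than $\frac12$. The assumption on $v$ cannot be dropped, since the solutions of [11] are smooth for $t>0$.

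By the results of Leray and Scheffer [13, 20], the singular times of a Leray solution are $\mathcal H^{1/2}$-null. The next theorem is a converse. It needs no reference solution.

**Theorem 2.** *Let $f=0$ and $u_0\in L^{3,\infty}_\sigma$, and let $u$ be a mild solution bounded by $M$. The following are equivalent.*

*(i) Condition (3) holds.*

*(ii) $u-e^{t\Delta}u_0\in L^2(t_0,T;H^1)$ for every $t_0>0$.*

*(iii) $\mathcal H^{1/2}(\{t:u(t)\notin\widetilde L^{3,\infty}\})=0$.*

*In this case $u$ satisfies the local energy equality in $(0,T)\times\mathbb R^3$. In particular, $\dim_HE(u)$ never lies in $(\frac12,\frac12+\gamma(M))$.*

**Remark 2.** The closest result we know is due to Leslie and Shvydkoy [14]. They deduce the energy equality from the size of the singular set, for solutions already in the energy class. Galdi [10] deduces membership in the energy class from $u\in L^4_{t,x}$, which a bound in weak $L^3$ does not provide.

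Finally we consider solutions that are norm-continuous in the full space $L^{3,\infty}$. By a *steady solution* we mean a field $U\in L^{3,\infty}_\sigma$ such that $\int(U\cdot\Delta\phi+U\otimes U:\nabla\phi)\,dx=0$ for all $\phi\in C^\infty_{c,\sigma}(\mathbb R^3)$.

**Theorem 3.** *The following statements are equivalent.*

*(a) Every steady solution satisfying $|U(x)|\le C/|x|$ for some $C$ is zero.*

*(b) Every mild solution in $C([0,T];L^{3,\infty})$ with $f=0$ belongs to $C([0,T];\widetilde L^{3,\infty})$.*

*If they hold, unforced mild solutions are unique in $C([0,T];L^{3,\infty})$ for every datum.*

**Remark 3.** Šverák [22] conjectured that every solution of the stationary equations in $\mathbb R^3\setminus\{0\}$ with $|U|\le C/|x|$ is a Landau solution, and proved this for homogeneous $U$. See [21] for the present status. Nonzero Landau solutions carry a point force, so the conjecture implies (a).

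**Remark 4.** These results fall short of a complete uniqueness theory in weak $L^3$. We do not prove (a), so uniqueness in $C([0,T];L^{3,\infty})$ remains conditional. We also do not show that the exponent in (3) is optimal. Theorems 1 and 2 do not depend on any conjecture.

The proof of Theorem 1 runs as follows. We cover $E(u)$ by open intervals $J$, and during each $J$ we ignore frequencies above $|J|^{-1/2}$. We measure what remains of $u-v$ in $H^{-\gamma}$. For $\gamma\lesssim1/M$, dissipation absorbs the energy flux, and each $J$ costs only $|J|^{1/2+\gamma}$. This estimate requires the truncated dissipation to be locally finite. We prove that by a category argument on the set where it fails, replacing the solution by a regular one on each complementary interval.

The flux estimate follows the pattern of [3]. The gain $\gamma$ is of the type found by Meyers [17]; Barker [2] obtained a gain above the energy level under a critical bound. The category scheme is the classical one used for the Looman–Menchoff theorem.

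Section 2 collects standard estimates. Section 3 proves Theorem 1 and Corollary 1, and Section 4 proves Theorems 2 and 3.

## 2. Preliminaries

By scaling we take $T=1$. The letter $C$ denotes absolute constants unless a dependence is indicated.

For $k\ge0$, let $P_k$ be the orthogonal projection of $L^2$ onto frequencies $|\xi|\le2^k$, and let $P_\infty=I$. Put $Q_0=P_0$ and $Q_j=P_j-P_{j-1}$ for $j\ge1$. We write
$$B_a(G)(t)=\int_a^te^{(t-s)\Delta}\mathbb P\nabla\cdot G(s)\,ds.$$
An equation $\partial_tz-\Delta z+\mathbb P\nabla\cdot G=0$ on $[a,b]$ always means $z=e^{(t-a)\Delta}z(a)-B_a(G)$ with $z(a)$ divergence free.

**Proposition 1** (see [12, 16])**.** *The following estimates hold:*
$$\|g\phi\|_2\le C\|g\|_{3,\infty}\|\nabla\phi\|_2,\qquad \|g\phi\|_2\le C\|g\|_{[\rho]}\big(\|\nabla\phi\|_2+\rho^{-1}\|\phi\|_2\big), \tag{4}$$
$$\|P_kG\|_2\le C2^{k/2}\|G\|_{3/2,\infty},\qquad \|(I-P_k)z\|_{3,\infty}\le C\sup_{j>k}2^{j/2}\|Q_jz\|_2, \tag{5}$$
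$$\|B_a(G)(t)\|_{3,\infty}\le C\sup_s\|G(s)\|_{3/2,\infty},\qquad \|B_a(G)(t)\|_X\le C\sqrt{t-a}\,\sup_s\|G(s)\|_X, \tag{6}$$
*where $X=L^{3,\infty}$ or $X=L^\infty$.*

Here (4) follows from Hölder's inequality and $\dot H^1\subset L^{6,2}$. The estimates (5) are Bernstein's inequality and the embedding $\dot B^{1/2}_{2,\infty}\subset L^{3,\infty}$. The first estimate in (6) is Meyer's.

We say that $z$ is *$A$-bounded* if $\|Q_jz(t)\|_2^2\le A2^{-j}$ for all $j\ge0$ and all $t$. In that case $\|(I-P_k)z(t)\|_2^2\le A2^{-k}$.

**Proposition 2.** *Suppose $\|G(t)\|_{3/2,\infty}\le\Lambda$ on $[a,b]\subset[0,1]$. Then $z=B_a(G)$ is $C\Lambda^2$-bounded, $\|\partial_tP_kz\|_2\le C\Lambda2^{3k/2}$, and $z\in C([a,b];L^2)$.*

**Proof.** For $j\ge1$, (5) gives
$$\|Q_jz(t)\|_2\le C\Lambda2^{3j/2}\int_0^\infty e^{-4^{j-1}s}\,ds.$$
For $j=0$ we use $b-a\le1$. The bound on $\partial_tP_kz$ follows from the equation. Finally, $P_kz\to z$ uniformly in $L^2$. $\square$

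## 3. Proof of the uniqueness

Fix $M$ and put $\gamma=\gamma(M)$ and $\theta=4^{-\gamma}$. We take $c_0\le\frac12$, so that
$$\tfrac12\le\theta<1,\qquad M(1-\theta)\le2c_0.$$

Let $\mathcal J$ be a family of disjoint open intervals of length at most $1$, with $\sum_J|J|^{1/2+\gamma}<\infty$. Define $n_J\ge0$ by $4^{-n_J-1}<|J|\le4^{-n_J}$. Set $n(t)=n_J$ for $t\in J$, and $n(t)=\infty$ outside these intervals. We use the quantities
$$
\mathcal E_z(t)=\sum_{j\le n(t)}\theta^j\|Q_jz(t)\|_2^2,\qquad
\mathcal W_z(t)=\sum_{j\le n(t)}\theta^j\|\nabla Q_jz(t)\|_2^2,\qquad
N(a,b)=\sum_{J\cap(a,b)\ne\emptyset}(\theta/2)^{n_J}.
$$
Note that $(\theta/2)^{n_J}\le4|J|^{1/2+\gamma}$. Writing $k\wedge n=\min(k,n)$, we have
$$
\mathcal E_z=(1-\theta)\sum_{k\ge0}\theta^k\|P_{k\wedge n}z\|_2^2,\qquad
\mathcal W_z=(1-\theta)\sum_{k\ge0}\theta^k\|\nabla P_{k\wedge n}z\|_2^2. \tag{7}
$$

For fixed $k$, the function $k\wedge n(t)$ differs from $k$ only on the finitely many intervals $J$ with $n_J<k$. If $z$ is $A$-bounded and continuous in $L^2$, then $\|P_{k\wedge n}z\|_2^2$ jumps by at most $A2^{-n_J}$ at each endpoint of such a $J$.

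In the next two lemmas, $\varepsilon_1$ is a small absolute constant, $[a,b]\subset[0,1]$, and $H\in L^2(a,b;L^2)$.

**Lemma 1.** *Let $z\in C([a,b];L^2)$ be an $A$-bounded solution of*
$$\partial_tz-\Delta z+\mathbb P\nabla\cdot(z\otimes z+V\otimes z+z\otimes V+H)=0.$$
*Assume that $\nabla\cdot V=0$, that $\|z\|_{3,\infty},\|V\|_{3,\infty}\le5M$, and that $\|V\|_{[\rho]}\le\varepsilon_1$ at all times. If $\mathcal W_z\in L^1_{loc}(a,b)$, then*
$$
\sup_{a<t<b}\mathcal E_z+\int_a^b\mathcal W_z\le Ce^{(b-a)/\rho^2}\Big(\|z(a)\|_2^2+\int_a^b\|H\|_2^2+(1+M)A\,N(a,b)\Big).
$$

**Proof.** Fix an integer $m\ge0$ and put $y=P_mz$ and $r=z-y$. Since $z+V$ is divergence free, $\int(z+V)\otimes y:\nabla y=0$. Therefore
$$\frac12\frac d{dt}\|y\|_2^2+\|\nabla y\|_2^2=\int\big[(z+V)\otimes r+r\otimes V+y\otimes V+H\big]:\nabla y.$$
By (4), the terms containing $r$ are at most $CM\|r\|_2\|\nabla^2y\|_2$. The term $y\otimes V$ contributes at most $C\varepsilon_1(\|\nabla y\|_2+\rho^{-1}\|y\|_2)\|\nabla y\|_2$. For small $\varepsilon_1$ we obtain
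$$
\frac d{dt}\|P_mz\|_2^2+\|\nabla P_mz\|_2^2\le\rho^{-2}\|P_mz\|_2^2+2\|H\|_2^2+CMF_m, \tag{8}
$$
where
$$F_m=\sum_{j\ge0}4^{-|j-m|}\|\nabla Q_jz\|_2^2.$$
Here we used $2\|r\|_2\|\nabla^2y\|_2\le4^m\|r\|_2^2+4^{-m}\|\nabla^2y\|_2^2\le4F_m$.

Since $\theta\ge\frac12$, we have $\sum_k\theta^k4^{-|j-k|}\le C\theta^j$. If $n=n(t)$ is finite, the bound $\|\nabla Q_jz\|_2^2\le A2^j$ gives $F_n\le CA2^n$. It also shows that for $k<n$ the terms $j>n$ contribute at most $A4^k2^{-n}$ to $F_k$. Hence
$$
(1-\theta)\sum_{k\ge0}\theta^kF_{k\wedge n}\le C(1-\theta)\mathcal W_z+CA(2\theta)^n\mathbf 1_{\{n<\infty\}}. \tag{9}
$$
The integral of $(2\theta)^{n}$ over $J$ is at most $(\theta/2)^{n_J}$.

Now apply (8) with $m=k\wedge n(t)$ and integrate over $[s,t]\subset(a,b)$, including the jumps. Multiply by $(1-\theta)\theta^k$ and sum over $k$. The jumps at the ends of $J$ occur only for $k>n_J$, so they contribute at most $2A(\theta/2)^{n_J}$.

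We fix $c_0$ so small that the resulting coefficient $CM(1-\theta)$ of $\mathcal W_z$ is at most $\frac12$. This term can be absorbed because $\int_s^t\mathcal W_z<\infty$. By (7) and (9),
$$
\mathcal E_z(t)+\frac12\int_s^t\mathcal W_z\le\|z(s)\|_2^2+\rho^{-2}\int_s^t\mathcal E_z+2\int_s^t\|H\|_2^2+C(1+M)A\,N(a,b).
$$
We conclude by Grönwall's inequality and let $s\to a$. $\square$

The second lemma needs no a priori bound on the dissipation of the unknown, but requires small coefficients.

**Lemma 2.** *Let $w\in C([a,b];L^2)$ and $z$ be $A$-bounded, with $\mathcal W_z\in L^1(a,b)$. Suppose that*
$$\partial_tw-\Delta w+\mathbb P\nabla\cdot G=0,\qquad G=g_1\otimes w+w\otimes g_2+z\otimes g_3+H,$$
*where $\|g_1\|_{[\rho]},\|g_2\|_{[\rho]}\le\varepsilon_1$ at all times and $g_3$ is bounded in $L^{3,\infty}$. Then $\mathcal W_w\in L^1(a,b)$.*

**Proof.** Put
$$\mathcal D_m(h)=\|\nabla P_mh\|_2^2+4^m\|(I-P_m)h\|_2^2.$$
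By (4), $\|gP_m\phi\|_2\le C2^m\|g\|_{3,\infty}\|\phi\|_2$. We apply the dual of this estimate to $(I-P_m)h$ and apply (4) to $P_mh$. This gives
$$\|P_m(gh)\|_2^2\le C\|g\|_{3,\infty}^2\mathcal D_m(h).$$
Splitting $g_1$ and $g_2$ as in Definition 1, we find
$$
\frac d{dt}\|P_mw\|_2^2+\|\nabla P_mw\|_2^2\le\|P_mG\|_2^2\le C\varepsilon_1^2\mathcal D_m(w)+C'\big(1+\mathcal D_m(z)+\|H\|_2^2\big). \tag{10}
$$
In this proof $C'$ may depend on all the data, but not on $m$ or $k$.

For an $A$-bounded field $h$, separating the frequencies $j\le n$ from $j>n$ gives
$$
\mathcal D_{k\wedge n}(h)\le4\sum_{j\ge k}4^{k-j}\|\nabla P_{j\wedge n}h\|_2^2+A4^{k\wedge n}2^{-n}. \tag{11}
$$
Define sequences $D(h)$ and $\beta$, and an operator $\mathcal T$ on sequences, by
$$
D_k(h)=\int_a^b\|\nabla P_{k\wedge n}h\|_2^2,\qquad \beta_k=\sum_J4^{(k\wedge n_J)-n_J}\,2^{-n_J},\qquad (\mathcal TD)_k=\sum_{j\ge k}4^{k-j}D_j.
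$$
The time integral of the last term in (11) is at most $A\beta_k$. The jumps of $\|P_{k\wedge n}w\|_2^2$ total at most $2A\beta_k$. Integrating (10) with $m=k\wedge n(t)$, and taking $\varepsilon_1$ small, we get
$$
D(w)\le\tfrac14\mathcal TD(w)+R,\qquad R=C'\big(1+\beta+\mathcal TD(z)\big). \tag{12}
$$

The positive operator $\mathcal T$ has norm at most $2$ for each of the norms $\sup_k2^{-k}|D_k|$ and $\sum_k\theta^k|D_k|$. The first norm of $D(w)$ is finite because $w$ is $A$-bounded. We may therefore iterate (12) to obtain
$$D(w)\le\sum_{l\ge0}4^{-l}\mathcal T^lR.$$
The second norm of $R$ is finite, by (7) applied to $z$ and by $\sum_k\theta^k\beta_k\le C'\sum_J(\theta/2)^{n_J}$. Hence $\sum_k\theta^kD_k(w)<\infty$, which is the assertion. $\square$

Given a divergence-free field $v$ and $\kappa\in\{0,1\}$, we write
$$\mathcal G(h)=h\otimes h+v\otimes h+h\otimes v+\kappa\,v\otimes v.$$
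Theorem 1 uses $\kappa=0$ and Theorem 2 uses $\kappa=1$.

**Lemma 3.** *There is an absolute constant $\varepsilon_0\in(0,\varepsilon_1/4]$ with the following property. Let $0<\delta\le\varepsilon_0$ and $b-a\le\rho^2$. Suppose that $\|v\|_{[\rho]}\le\delta$ and $\|v\|_{3,\infty}\le M$ on $[a,b]$. Let $w_a$ be divergence free, with $\|w_a\|_{[\rho]}\le2\delta$ and $\|w_a\|_{3,\infty}\le2M$. Then the equation*
$$h=e^{(t-a)\Delta}w_a-B_a(\mathcal G(h))$$
*has a solution with $\|h\|_{[\rho]}\le3\delta$ and $\|h\|_{3,\infty}\le3M$ on $[a,b]$.*

**Proof.** Let $\|g\|_Y=\sup_t\|g(t)\|_{[\rho]}$. Truncation at height $4\|g\|_Y/\rho$ gives a measurable splitting $g=g'+g''$ with
$$\|g'\|_{3,\infty}\le4\|g\|_Y,\qquad \|g''\|_\infty\le4\|g\|_Y/\rho.$$
Since $\sqrt{b-a}\le\rho$, (6) yields
$$
\|B_a(g\otimes h)\|_Y\le C\|g\|_Y\|h\|_Y,\qquad \sup_t\|B_a(g\otimes h)\|_{3,\infty}\le C\|g\|_Y\sup_t\|h\|_{3,\infty}.
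$$
The same bounds hold for $h\otimes g$. The set $\{\|h\|_Y\le3\delta,\ \sup_t\|h\|_{3,\infty}\le3M\}$ is complete for $\|\cdot\|_Y$, and the heat semigroup increases neither norm. For small $\varepsilon_0$, the right-hand side of the equation is therefore a contraction of this set. $\square$

The next lemma is the main step.

**Lemma 4.** *Let $u,v$ be divergence free and bounded by $M$ in $L^{3,\infty}$ on $[t_0,1]$. Assume that $u$ is weak-$*$ continuous and satisfies (3), that $\|v\|_{[\rho]}\le\varepsilon_0$ at all times, and that $H=\kappa\,v\otimes v\in L^2(t_0,1;L^2)$. Suppose that $w=u-v\in C([t_0,1];L^2)$ is $A$-bounded and solves*
$$\partial_tw-\Delta w+\mathbb P\nabla\cdot\mathcal G(w)=0.$$
*Then*
$$
\sup_t\sum_{j\ge0}\theta^j\|Q_jw\|_2^2+\int_{t_0}^1\sum_{j\ge0}\theta^j\|\nabla Q_jw\|_2^2\le Ce^{1/\rho^2}\Big(\|w(t_0)\|_2^2+\int_{t_0}^1\|H\|_2^2\Big). \tag{13}
$$

**Proof.** Let $0<\eta<1$. By (3) we can cover $E(u)$ by open intervals with $\sum|J|^{1/2+\gamma}<\eta$. Since $\frac12+\gamma\le1$, passing to the components of their union does not increase this sum. We take these components as $\mathcal J$.

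Let $S$ be the set of $t\in(t_0,1)$ such that $\mathcal W_w$ is not integrable in any neighbourhood of $t$. This set is relatively closed. Since $\mathcal W_w$ is bounded on each $J$, the set $S$ meets no $J$. In particular $S\cap E(u)=\emptyset$. Lemma 1, with $z=w$ and $V=v$, shows that
$$
\mathcal W_w\in L^1(a,b)\quad\text{for every component }(a,b)\text{ of }(t_0,1)\setminus S. \tag{14}
$$
We claim that $S=\emptyset$. Suppose not.

*Step 1: uniform smallness on a portion of $S$.* The sets
$$S_l=\{t\in S:\|u(t)\|_{[1/l]}\le\varepsilon_0\},\qquad l\in\mathbb N,$$
are closed in $S$ by weak-$*$ continuity. They cover $S$, because $S\cap E(u)=\emptyset$. By Baire's theorem there are an open interval $I$ and an index $l$ with $\emptyset\ne S\cap I\subset S_l$. Put $\rho_1=\min(\rho,1/l)$. Then $\|w(t)\|_{[\rho_1]}\le2\varepsilon_0$ for $t\in S\cap I$.

Fix $t_*\in S\cap I$. Choose $t_1\le t_*\le t_2$ in $S\cap I$ with $t_2-t_1\le\rho_1^2$. We require $t_1<t_*$ if $S$ accumulates at $t_*$ from the left, and $t_2>t_*$ if it accumulates from the right. On a side where $S$ does not accumulate, (14) gives integrability up to $t_*$. To contradict $t_*\in S$, it therefore suffices to prove
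$$\mathcal W_w\in L^1(t_1,t_2). \tag{15}$$

*Step 2: replacement on the gaps.* Let $(a,b)$ be a component of $[t_1,t_2]\setminus S$, so that $a\in S\cap I$. Let $h$ be the solution on $[a,b]$ given by Lemma 3 with $w_a=w(a)$, $\delta=\varepsilon_0$ and $\rho_1$ in place of $\rho$. Put $z=w-h$.

By Proposition 2, $h$ and $z$ are continuous in $L^2$ and $A'$-bounded, where $A'$ depends only on $A$ and $M$. Lemma 2, applied to $h$ with $g_1=v+h$, $g_2=v$ and no third term, gives $\mathcal W_h\in L^1(a,b)$. By (14), it follows that $\mathcal W_z\in L^1(a,b)$.

Moreover $z(a)=0$, and
$$\mathcal G(w)-\mathcal G(h)=z\otimes z+V\otimes z+z\otimes V,\qquad V=v+h.$$
Here $\|V\|_{[\rho_1]}\le4\varepsilon_0\le\varepsilon_1$, $\|V\|_{3,\infty}\le4M$ and $\|z\|_{3,\infty}\le5M$. Lemma 1 applies with zero datum and zero forcing. Since $b-a\le\rho_1^2$, it gives
$$\int_a^b\mathcal W_z\le C(1+M)A'\,N(a,b). \tag{16}$$

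*Step 3: summation over the gaps.* Extend $h$ and $z$ to $[t_1,t_2]$ by setting $h=w$ and $z=0$ on $S$. Each $J$ is connected and misses $S$, so it meets at most one gap. We can therefore sum (16) over the gaps, which gives $\mathcal W_z\in L^1(t_1,t_2)$.

On all of $[t_1,t_2]$ we have $\|v+h\|_{[\rho_1]}\le\varepsilon_1$ and
$$\mathcal G(w)=(v+h)\otimes w+w\otimes v+z\otimes w+H.$$
Lemma 2 requires no time regularity of the coefficients or of $z$. It yields (15), and hence $S=\emptyset$.

*Step 4: removal of the truncation.* We now apply Lemma 1 to $w$ on $(t_0,1)$, where $N(t_0,1)\le4\eta$. As $\eta\to0$, we have $\inf_Jn_J\to\infty$. Thus (13) follows from Fatou's lemma and the continuity of $w$ in $L^2$. $\square$

**Proof of Theorem 1.** The datum and the force cancel in $w=u-v$, so that
$$w=-B_0(u\otimes u-v\otimes v)=-B_0(\mathcal G(w))$$
with $\kappa=0$. By Proposition 2, $w$ is $CM^4$-bounded and continuous in $L^2$. Lemma 4 applies with $t_0=0$, and the right-hand side of (13) vanishes. Hence $w=0$. $\square$

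**Proof of Corollary 1.** By weak-$*$ continuity there is a largest $t_0$ such that $u_1=u_2$ on $[0,t_0]$. Suppose that $t_0<1$. Since $u_1(t_0)\in\widetilde L^{3,\infty}$, we have $\|u_1(t_0)\|_{[\rho]}\le2\varepsilon_0/3$ for some $\rho>0$.

Lemma 3, with $v=0$ and $\delta=\varepsilon_0/3$, gives a mild solution $h$ starting from $u_1(t_0)$. It is defined on a short interval and satisfies $\|h\|_{[\rho]}\le\varepsilon_0$. By Theorem 1, $u_1=h=u_2$ on this interval. This contradicts the choice of $t_0$. $\square$

## 4. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Put $v=e^{t\Delta}u_0$ and $w=u-v=-B_0(u\otimes u)$. Then $u\otimes u=\mathcal G(w)$ with $\kappa=1$. For $t_0>0$, the field $v$ is bounded in $L^{3,\infty}\cap L^\infty\subset L^4$ on $[t_0,1]$. In particular $\|v\|_{[\rho]}\le\varepsilon_0$ there for small $\rho$.

*(i) implies (ii).* Lemma 4 gives $\int_{t_0}^1\sum_j\theta^j\|\nabla Q_jw\|_2^2<\infty$. Fix $L\in\mathbb N$ and put $\omega_j=\theta^{\max(j-L,0)}$. Write (8) for $w$ with $m=k$, multiply by $(1-\theta)\theta^{k-L}$, and sum over $k\ge L$. We have
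$$
(1-\theta)\sum_{k\ge\max(j,L)}\theta^{k-L}=\omega_j,\qquad \sum_{k\ge L}\theta^{k-L}4^{-|j-k|}\le C\omega_j.
$$
The dissipation weighted by $\omega_j$ is finite, so the flux is absorbed as in Lemma 1. This bounds $\int_{t_0}^1\sum_j\omega_j\|\nabla Q_jw\|_2^2$ independently of $L$. Letting $L\to\infty$ proves (ii).

*(ii) implies (iii).* Let $t>0$ and $u(t)\notin\widetilde L^{3,\infty}$. Since $v(t)$ and $P_kw(t)$ are bounded functions, (5) gives
$$\limsup_{j\to\infty}2^{j/2}\|Q_jw(t)\|_2>0.$$
By the Lipschitz bound in Proposition 2, there are $c>0$ and infinitely many $j$ such that $\|\nabla w(s)\|_2^2\ge c2^j$ whenever $|s-t|\le c4^{-j}$. Hence
$$\limsup_{r\to0}r^{-1/2}\int_{t-r}^t\|\nabla w\|_2^2\,ds>0.$$
For a locally integrable integrand, the set of such $t$ is $\mathcal H^{1/2}$-null [6, §2.4.3].

Clearly (iii) implies (i).

Finally, (4) gives $\|w\|_4^2\le CM\|\nabla w\|_2$. Under (ii) we therefore have $u\in L^4$, $p\in L^2$ and $\nabla u\in L^2_{loc}$ on $(t_0,1)\times\mathbb R^3$. The local energy equality follows by mollification. $\square$

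For Theorem 3, let $\mathcal S_M$ be the set of steady solutions with $\|U\|_{3,\infty}\le M$. Every $U\in\mathcal S_M$ satisfies
$$U=-(-\Delta)^{-1}\mathbb P\nabla\cdot(U\otimes U).$$
Indeed, the difference of the two sides is a divergence-free field in $L^{3,\infty}$ with harmonic curl, and so it vanishes. Thus $U$ is a time-independent mild solution, and
$$|U|\le C|x|^{-2}*|U|^2,\qquad \|\nabla U\|_{3/2,\infty}\le CM^2. \tag{17}$$
In particular $\mathcal S_M$ is compact in $L^2_{loc}$. It is also invariant under translations and under the scaling $U\mapsto rU(r\,\cdot)$.

**Lemma 5.** *If $\mathcal S_M\ne\{0\}$, then $\mathcal S_M$ contains a nonzero $U$ with $|U|\le C_M/|x|$.*

Step 1 below is a variant of the regularity criterion for small weak $L^3$ norm; compare [18]. Step 2 is a case of Galdi's Liouville theorem [9].

**Proof.** For a small $\delta=\delta(M)$, call a ball $B(y,r)$ *heavy* if $\int_{B(y,r)}|U|>\delta r^2$.

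*Step 1.* We show that if no ball $B(y,r)$ with $y\in B(x,2R)$ and $r\le R$ is heavy, then $|U|\le C_M/R$ a.e. in $B(x,R)$.

We may take $R=1$. Let $\mathcal M$ be the Hardy–Littlewood maximal operator. Poincaré's inequality gives
$$|U(y)|\le Cr\,\mathcal M(\nabla U)(y)+C\delta/r$$
for a.e. $y\in B(x,2)$ and all $r\le1$. We optimize in $r$, as in Hedberg's inequality, and use (17). This gives
$$\|U\|_{L^{3,\infty}(B(x,2))}\le\eta:=C(M\sqrt\delta+\delta).$$

For $y\in B(x,1)$ and $k\in\mathbb Z$, put $m_k=\|U\|_{L^{3,\infty}(B(y,2^{-k}))}$. Splitting the convolution in (17) into a ball and dyadic annuli gives
$$m_k\le C\sum_{j<k}2^{j-k}m_j^2. \tag{18}$$
For $k\ge0$ it follows that
$$m_k\le C\eta\sum_{0\le j<k}2^{j-k}m_j+CM^22^{-k}.$$
If $\eta$ is small, induction gives $m_k\le C_M2^{-3k/4}$. Inserting this into (18) yields $m_k\le C_M2^{-k}$. Hence $|U(y)|\le C_M$ at Lebesgue points.

*Step 2.* Every bounded $U\in\mathcal S_M$ is zero. Indeed $U\in L^4$, so $\nabla U$ and the pressure $P$ belong to $L^2$. Test the equation with $\chi(x/R)U$, where $\chi$ is a standard cutoff. The error terms are at most
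$$CR^{-1}\big\||\nabla U|+|U|^2+|P|\big\|_2\,\|U\|_{L^2(B(0,2R))}=O(R^{-1/2}).$$
Thus $\nabla U=0$, and so $U=0$.

*Step 3.* There is $K=K(M)$ such that, for every heavy ball $B(x,r)$, there is a heavy ball $B(x',r')$ with
$$|x'-x|\le Kr,\qquad r/K\le r'\le r/2.$$
Otherwise, rescaling and compactness would give $U\in\mathcal S_M$ with $\int_{B(0,1)}|U|\ge\delta$ and no heavy ball of radius at most $\frac12$. Steps 1 and 2 exclude this.

*Step 4.* Let $0\ne U\in\mathcal S_M$. Step 1 with $R\to\infty$ shows that $U$ has a heavy ball. Starting from any heavy ball $B(x,r)$ and iterating Step 3, we get centres converging to a point $a$ with $|a-x|\le2Kr$. Consecutive radii have ratio at least $1/K$, so
$$\int_{B(a,s)}|U|\ge\delta's^2\quad\text{for all small }s, \tag{19}$$
where $\delta'=\delta'(M)>0$.

Let $\Sigma$ be the nonempty set of points satisfying (19). If it contains $N$ distinct points, then for small $s$
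$$N\delta's^2\le CM(Ns^3)^{2/3}.$$
Hence $\Sigma$ is finite.

Every heavy ball $B(y,r)$ satisfies $\operatorname{dist}(y,\Sigma)\le2Kr$. Step 1 with $R=\operatorname{dist}(x,\Sigma)/(2K+3)$ therefore gives $|U|\le C_M/\operatorname{dist}(\cdot,\Sigma)$. For $a\in\Sigma$, take a subsequential limit of $sU(a+s\,\cdot)$ as $s\to0$. This limit lies in $\mathcal S_M$, is bounded by $C_M/|x|$, and is nonzero by (19). $\square$

**Proof of Theorem 3.** *(b) implies (a).* By (b), a steady solution $U$ lies in $\widetilde L^{3,\infty}$. Apply Theorem 2 to $u(t)\equiv U$. Its proof gives $U\in L^4$, and the argument of Step 2 above gives $U=0$.

*(a) implies (b).* Suppose that (b) fails for a solution $u$ bounded by $M$. Since $\widetilde L^{3,\infty}$ is closed, there is $t_0>0$ with $u(t_0)\notin\widetilde L^{3,\infty}$. Put $w=u(t_0)-e^{t_0\Delta}u_0$, and let $\Delta_j$, $j\in\mathbb Z$, be smooth dyadic blocks.

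The kernel of $\Delta_je^{s\Delta}\mathbb P\nabla\cdot$ has $L^1$ norm at most $C2^je^{-c4^js}$. Hence $\|\Delta_jw\|_{3/2,\infty}\le CM^22^{-j}$. By interpolation and Bernstein's inequality,
$$2^{j/2}\|\Delta_jw\|_2\le C_M\big(2^{-j}\|\Delta_jw\|_\infty\big)^{1/4}\le C_M. \tag{20}$$
If the middle term tended to zero as $j\to\infty$, then (5) would give $w\in\widetilde L^{3,\infty}$, which is false. So there are $j_i\to\infty$ and points $x_i$ with $2^{-j_i}|\Delta_{j_i}w(x_i)|\ge c>0$.

Set $r_i=2^{-j_i}$ and
$$u_i(s,x)=r_i\,u(t_0+r_i^2s,\,x_i+r_ix),\qquad -1\le s\le0.$$
The rescaled heat part of $u_i(0)$ tends to zero uniformly. By (20), the remaining part is bounded in $L^{3,\infty}\cap\dot B^{1/2}_{2,\infty}$. Along a subsequence, $u_i(0)$ therefore converges to some $U$, both in $L^2_{loc}$ and weak-$*$ in $L^{3,\infty}$. We have $|\Delta_0U(0)|\ge c$, so $U\ne0$.

Norm continuity of $u$ gives
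$$\sup_{-1\le s\le0}\|u_i(s)-u_i(0)\|_{3,\infty}\to0.$$
Test the equation for $u_i$ with $\phi\in C^\infty_{c,\sigma}(\mathbb R^3)$, integrate over $[-1,0]$, and pass to the limit. This shows that $U\in\mathcal S_M$. By Lemma 5, (a) fails.

Finally, under (b), any two unforced solutions in $C([0,T];L^{3,\infty})$ with the same datum satisfy the hypotheses of Theorem 1. Hence they coincide. $\square$
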